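\documentclass[a4paper,11pt]{article}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\tiling}{\mathcal{T}}
\newcommand{\slope}{\mathcal{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\imag}{\mathrm{i}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\half}{\tfrac{1}{2}}

\title{Planar Rosa tilings from straight chords:\\ a short proof for odd $n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\subsection*{Abstract}

We give a short proof of the theorem of Kari and Lutfalla that, for every odd $n\geq 5$, the Planar Rosa construction yields a substitution tiling which is a discrete plane and has global $2n$-fold rotational symmetry. We keep their edgewords unchanged.

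The hard step of the original proof is to fill the metatiles with rhombuses. We do this by joining marked points on the boundary of a rhombus with straight chords and taking the dual tiling. One estimate on the direction of a chord replaces the verification of the Kenyon criterion and the theorem on regular multigrids. Planarity follows from Dirichlet's approximation theorem, with no computation of eigenvalues.

\paragraph{Keywords:} rhombus tilings, substitutions, discrete planes, rotational symmetry, line arrangements

\tableofcontents

\section{Introduction}
\label{sec:intro}

A \emph{rhombus tiling} divides the plane into unit rhombuses that meet edge to edge. Tilings of this kind that are ordered but not periodic serve as models of quasicrystals \cite{BG13}, and we are concerned with three forms of order. A tiling may be generated by a \emph{substitution}, which enlarges each tile and cuts it into tiles again. It may be a \emph{discrete plane}, meaning that it stays close to a two-dimensional plane once its $n$ edge directions are replaced by the basis vectors of $\R^n$. Finally, it may have \emph{global $2n$-fold rotational symmetry}, that is, be invariant under a rotation of angle $\pi/n$.

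Kari and Rissanen \cite{KR16} obtained the first and third properties together with their Sub Rosa tilings. Kari and Lutfalla \cite{KL23} showed that these fail to be discrete planes for odd $n>5$, and introduced the Planar Rosa tilings to obtain all three. Their construction prescribes a word $u_{(j)}$ of rhombuses along every enlarged edge, chooses a suitable $j$, and iterates the substitution on a star $S_n$. We give a new proof of their main theorem. The notation is defined in Section~\ref{sec:settings}.

\begin{theorem}[Kari and Lutfalla]
\label{th:main}
Let $n\geq 5$ be odd. For infinitely many $j$ there is a primitive substitution $\sigma$ with edgeword $u_{(j)}$ such that:
\begin{enumerate}
\item every tiling legal for $\sigma$ is a discrete plane of slope $\slope$;
\item the patches $\sigma^k(S_n)$ increase to a tiling of the plane, the Planar Rosa $n$ tiling, which is legal for $\sigma$ and has global $2n$-fold rotational symmetry.
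\end{enumerate}
\end{theorem}

Most of the proof in \cite{KL23} is spent showing that the boundary prescribed by $u_{(j)}$ can be filled. The criterion of Kannan, Soroker and Kenyon \cite{KS92,Ken93} is turned into inequalities between counting functions, through an analysis of ten types of crossings. These inequalities are reduced to one family by an induction and a balance property. That family is then checked by letter frequencies far from the corners, and near the corners by a regularity theorem for multigrids \cite{Lut20}, which rests on the Conway--Jones theorem on rational relations between cosines. The sequel \cite{KL22} for even $n$ also works with counting functions, and we know of no other proof.

We construct the filling directly. We write $u_{(j)}$ as a sequence of marks on each side of a large rhombus and join the marks by straight chords. A chord close to a corner is exactly perpendicular to the edge direction it represents. Every other chord is long, which forces it to be almost perpendicular. This is enough for the dual of the chords to be the required patch.

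Section~\ref{sec:settings} contains the definitions. Section~\ref{sec:planar} derives planarity and symmetry from conditions on the edgeword. Section~\ref{sec:tileability} presents the chords, and Section~\ref{sec:rosa} chooses $j$ and proves Theorem~\ref{th:main}. No result of the papers above is assumed. We use only Dirichlet's approximation theorem and, to check that $u_{(j)}$ is well defined, the value at $1$ of a cyclotomic polynomial.

Several ingredients come from earlier work. The edgewords and their connection with the multigrid of offsets $\half$ are from \cite{KL23}; near a corner our chords are lines of that multigrid. The two arguments of Section~\ref{sec:planar} are condensed versions of arguments in the same paper. The duality between lines and rhombus tilings is due to de Bruijn \cite{dB81}, and its proof by adjacent exchanges is standard, see Elnitsky \cite{Eln97}. Our pairing of the marks is the non-crossing matching used in \cite{KR16,KL23} and by Maloney \cite{Mal15}, who draws it with pseudolines. What we add is a placement of the marks for which straight lines work (Lemma~\ref{lem:angle}), and the treatment of the expansion matrix as a rounded matrix of rank two (Lemma~\ref{lem:contraction}).

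\section{Settings}
\label{sec:settings}

\paragraph{Rhombus tilings.}
Fix an odd $n\geq 5$. We identify the plane with $\mathbb{C}$ and write $\ip{\cdot}{\cdot}$ for its real inner product. The edge directions are $v_i=e^{2\imag\pi i/n}$ for $0\leq i<n$. The vectors $\pm v_i$ form the group $U$ of $2n$-th roots of unity. Put
\[
\rho=e^{-\imag\pi/2n},\qquad W=\rho U,\qquad A=\{1,3,\dots,n-2\},\qquad c_a=\cos\frac{a\pi}{2n}\quad(a\in A).
\]
For $w\in W$, the vectors of $U$ that have positive inner product with $w$ are
\begin{equation}
\label{eq:pair}
w\,e^{\imag a\pi/2n}\quad\text{and}\quad w\,e^{-\imag a\pi/2n}\qquad(a\in A),
\end{equation}
and this inner product is $c_a$. Let $r(a,w)$ be the rhombus with a vertex at $0$ spanned by the two vectors (\ref{eq:pair}). We call its diagonal $[0,2c_aw]$ its \emph{axis}.

A \emph{tile} is a translate of a rhombus spanned by two non-collinear vectors of $U$. Exactly one of its two angles is an odd multiple of $\pi/n$, so it is a translate of some $r(a,w)$ and has a unique axis. A set of tiles is \emph{edge-to-edge} if any two are disjoint or meet in a common vertex or a common edge. Such a set is a \emph{patch} if it is finite and a \emph{tiling} if it covers the plane. The \emph{star} is the patch $S_n=\{r(1,w)\mid w\in W\}$.

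\paragraph{Substitutions.}
An \emph{edgeword} is a palindrome $u=a_1\dots a_m$ over $A$ with $\lambda:=\sum_l 2c_{a_l}>1$. Its \emph{expansion} is $\phi(z)=\lambda\rho z$. For a tile $t$, each side of $\phi(t)$ has length $\lambda$ and a direction $w\in W$. Cut it into consecutive segments of lengths $2c_{a_1},\dots,2c_{a_m}$. The translates of $r(a_1,w),\dots,r(a_m,w)$ with these axes are the \emph{boundary tiles} of the side. As $u$ is a palindrome, they do not depend on the end from which we start.

A \emph{metatile} for $t$ is a patch that covers $\phi(t)$ and consists of the boundary tiles of the four sides, each with one half in $\phi(t)$, and of tiles contained in $\phi(t)$. Its union is a topological disc: a rhombus with isosceles triangles erected along its sides. A \emph{substitution with edgeword $u$} assigns to every tile $t$ a metatile $\sigma(t)$ in such a way that
\begin{equation}
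\label{eq:equivariant}
\sigma(\xi t+z)=\xi\,\sigma(t)+\phi(z)\qquad(\xi\in U,\ z\in\mathbb{C}).
\end{equation}
These substitutions are vertex-hierarchic in the terminology of \cite{KL23}.

For a set of tiles $P$ let $\sigma(P)=\bigcup_{t\in P}\sigma(t)$. If $\tiling$ is a tiling then so is $\sigma(\tiling)$. Indeed, every rhombus of $\phi(\tiling)$ is cut into tiles and halves of tiles, and the halves on the two sides of a common edge belong to the same boundary tiles. Each tile $t$ lies in the periodic tiling $\tiling_t$ by its translates, so $\sigma^k(t)\subset\sigma^k(\tiling_t)$ is a patch for every $k$.

A tiling is \emph{legal} for $\sigma$ if each of its patches has a translate in some $\sigma^k(t)$. The substitution is \emph{primitive} if, for some $k$, every $\sigma^k(t)$ contains a translate of every tile.

\paragraph{Lifting and discrete planes.}
Let $e_0,\dots,e_{n-1}$ be the standard basis of $\R^n$. The \emph{lift} of an edge path is obtained by replacing each step $\pm v_i$ by $\pm e_i$ and summing. It vanishes around a tile, hence on every closed path of a tiling. So, after fixing a base vertex, every vertex $x$ of a tiling has a lift $\hat x\in\mathbb{Z}^n$ \cite{Lev88}. Let
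\[
\slope=\bigl\{(\ip{z}{v_i})_{0\leq i<n}\mid z\in\mathbb{C}\bigr\},
\]
the plane called $\slope_0$ in \cite{KL23}, and let $\Pi$ be the orthogonal projection onto $\slope^\bot$. A tiling is a \emph{discrete plane of slope $\slope$} if $\|\Pi\hat x\|$ is bounded over its vertices.

The \emph{expansion matrix} $M$ of an edgeword is the $n\times n$ matrix whose column $k$ is the lift of a path from $0$ to $\phi(v_k)$ along the boundary tiles of that segment.

\paragraph{Planar Rosa edgewords.}
Write $[x]$ for the integer nearest to $x$.

\begin{definition}[Edgewords of \cite{KL23}]
\label{def:word}
The \emph{times} of a letter $a\in A$ are the numbers $(k-\half)/c_a$ for $k\geq 1$. Listing the letters by increasing time gives an infinite word $\omega$. The edgeword $u_{(j)}$ is the prefix of length $j$ of $\omega$ followed by its mirror image.
\end{definition}

Thus $\omega$ is the billiard word of the ray from $(\half,\dots,\half)$ in direction $(c_a)_{a\in A}$. No two letters share a time (Lemma~\ref{lem:ties} in the Appendix), and the first letter is $1$.

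It is convenient to cut $\omega$ by time rather than by length. If $\tau>1$ is not a time, let $u_\tau=u_{(j)}$, where $j$ is the number of times below $\tau$. The letter $a$ occurs $2[\tau c_a]$ times in $u_\tau$. For example, $n=5$ and $\tau=2$ give the word $131131$.

\section{Substitution discrete planes}
\label{sec:planar}

In this section $\sigma$ is any substitution with edgeword $u$ and expansion matrix $M$. Neither proposition depends on how the metatiles are filled.

\begin{proposition}[Planarity]
\label{prop:planar}
Suppose that $\|\Pi Mx\|\leq\kappa\|\Pi x\|$ for some $\kappa<1$ and all $x\in\R^n$. Then every tiling legal for $\sigma$ is a discrete plane of slope $\slope$.
\end{proposition}

\begin{proof}
Let $D$ be the largest number of edges in a metatile, and let $\delta=2D/(1-\kappa)$. We show by induction on $k$ that any two vertices $y,y'$ of $\sigma^k(t)$, lifted in $\sigma^k(\tiling_t)$, satisfy $\|\Pi(\hat y-\hat y')\|\leq\delta$. This is clear for $k=0$.

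Let $y,y'$ be vertices of $\sigma(s),\sigma(s')$ with $s,s'\in\sigma^k(t)$, and choose vertices $x$ of $s$ and $x'$ of $s'$. Substituting a path from $x'$ to $x$ gives a path from $\phi(x')$ to $\phi(x)$ with lift $M(\hat x-\hat x')$. At most $D$ edges join $\phi(x)$ to $y$, and at most $D$ join $\phi(x')$ to $y'$. Hence $\|\Pi(\hat y-\hat y')\|\leq\kappa\delta+2D=\delta$.

In a legal tiling, a path from the base vertex to a vertex $x$ has a translate in some $\sigma^k(t)$. Therefore $\|\Pi\hat x\|\leq\delta$.
\end{proof}

\begin{proposition}[Primitivity and symmetry]
\label{prop:star}
Suppose that $u$ begins with $1$ and contains every letter of $A$. Then $\sigma$ is primitive, and the patches $\sigma^k(S_n)$ increase to a legal tiling with global $2n$-fold rotational symmetry.
\end{proposition}

\begin{proof}
If a tile has the edge $[0,v]$, then its metatile contains $r(1,\rho v)$, which has the edges $[0,v]$ and $[0,\rho^2v]$. This has two consequences. First, $S_n\subset\sigma(S_n)$. Second, if $t$ has the edge $[0,v]$, then by induction $\sigma^k(t)$ contains $r(1,\rho^{2l-1}v)$ for $1\leq l\leq k$. Since $\rho^2$ generates $U$, we get $S_n\subset\sigma^{2n}(t)$ for every tile $t$ with a vertex at $0$.

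The boundary tiles of the segments $[0,\phi(v)]$, $v\in U$, include a translate of every $r(a,w)$. They belong to $\sigma(S_n)\subset\sigma^{2n+1}(t)$, so $\sigma$ is primitive.

The sets $\sigma^k(S_n)\subset\sigma^{k+2n}(t)$ form an increasing sequence of patches. The $k$-th covers $\phi^k(S_n)$, and $S_n$ covers a neighbourhood of $0$. Their union is therefore a legal tiling. By (\ref{eq:equivariant}) each of them is invariant under $U$, and so is the union.
\end{proof}

\section{Tileability of the metatiles}
\label{sec:tileability}

The goal of this section is the following result.

\begin{proposition}[Tileability]
\label{prop:tileable}
If $\tau\geq n^2$ is not a time, then there is a substitution with edgeword $u_\tau$.
\end{proposition}

We first recall how lines give rise to rhombuses, and then choose the lines.

\paragraph{Dual tilings.}
A \emph{label} of a line $\ell$ is a vector $v_\ell\in U$ that makes an angle less than $\pi/2n$ with a normal vector of $\ell$. A line has at most one label up to sign. Let $\epsilon_\ell(z)$ be $1$ on the side of $\ell$ into which $v_\ell$ points, $-1$ on the other side, and $0$ on $\ell$. For a finite set $L$ of labelled lines, define a map and two Minkowski sums by
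\begin{gather*}
f(z)=\half\sum_{\ell\in L}\epsilon_\ell(z)\,v_\ell,\\
Z(z)=f(z)+\sum_{\ell\ni z}[-\half,\half]\,v_\ell,\qquad
Z=\sum_{\ell\in L}[-\half,\half]\,v_\ell .
\end{gather*}
Changing the sign of a label affects none of them. A \emph{simple crossing} is a point $z$ that lies on exactly two lines, with non-collinear labels. In that case $Z(z)$ is a tile.

\begin{lemma}[Duality]
\label{lem:dual}
Suppose that the labels are not all collinear. Then the convex polygon $Z$ is the union of a patch $P$ that contains $Z(z)$ for every simple crossing $z$. If $L$ is invariant under $z\mapsto-z$ and no line of $L$ contains $0$, then we can take $P=-P$.
\end{lemma}

\begin{proof}
Since $n$ is odd, we can choose the signs so that $|\arg v_\ell|\leq(n-1)\pi/2n$ for all $\ell$. The normal close to $v_\ell$ then has an argument $\alpha_\ell\in(-\pi/2,\pi/2)$. In coordinates $z=x+\imag y$, the line $\ell$ has an equation $x=b_\ell-y\tan\alpha_\ell$, and $\epsilon_\ell=1$ to its right. Distinct labels are at least $\pi/n$ apart, so
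\begin{equation}
\label{eq:order}
\alpha_\ell\leq\alpha_{\ell'}\quad\Longrightarrow\quad\arg v_\ell\leq\arg v_{\ell'}.
\end{equation}

Follow from left to right a horizontal line $H$ that avoids all intersection points of $L$. The values taken by $f$ between the lines of $L$ are the vertices of a path from $-\half\sum v_\ell$ to $\half\sum v_\ell$, whose steps are the labels in the order met. All steps point to the right, so the path is the graph of a function. When $H$ is low enough, the lines are met by nondecreasing $\alpha_\ell$, and by (\ref{eq:order}) the path is the lower boundary of $Z$. Likewise, when $H$ is high enough, it is the upper boundary.

Now raise $H$, treating intersection points of equal height one at a time. When $H$ passes an intersection point $z$, the lines through $z$ are consecutive on $H$, and their order changes from increasing to decreasing $\alpha_\ell$. Their part of the path moves from the lower to the upper boundary of $Z(z)$. Carry out this reversal by exchanging adjacent lines, each pair once. An exchange of equal labels leaves the path unchanged. By (\ref{eq:order}), any other exchange moves two consecutive steps upwards across the tile they span. This tile lies above the previous path and meets it in exactly those two steps. The tiles produced thus form an edge-to-edge patch $P$ with union $Z$, and those produced at $z$ fill $Z(z)$, unless $Z(z)$ is a segment.

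In the symmetric case $f$ is odd, so $Z(-z)=-Z(z)$, and intersection points come in pairs $z\neq-z$. For each pair, keep the tiles in $Z(z)$ and use their negatives in $Z(-z)$. The boundary of $Z(-z)$ is cut into the same unit segments as before, so the result is still edge-to-edge.
\end{proof}

\paragraph{Marks and chords.}
Let $\tau$ be as in Proposition~\ref{prop:tileable}, let $t$ be a tile centred at $0$, and let $R=2\tau\rho\,t$. The sides of the rhombus $R$ have length $2\tau$ and directions in $W$. For every letter $a$ and every time $s<\tau$ of $a$, put two \emph{marks} with letter $a$ on each side, one at distance $s$ from each end. The marks along a side spell $u_\tau$.

Fix $v\in\{v_0,\dots,v_{n-1}\}$. A mark with letter $a$ on a side of direction $w$ is a \emph{$v$-mark} if $|\ip{w}{v}|=c_a$. A side perpendicular to $v$ has none. Let $O$ be a corner of $R$ at which $\ip{\cdot}{v}$ is smallest, and let $w,w'$ be the directions of the sides leaving $O$. Then $c=\ip{w}{v}$ and $c'=\ip{w'}{v}$ are nonnegative. Each of the two boundary paths from $O$ to $-O$ carries
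\[
N=2[\tau c]+2[\tau c']
\]
$v$-marks. For $1\leq k\leq N$, the $k$-th \emph{$v$-chord} is the segment that joins the $k$-th $v$-mark of one path to the $k$-th $v$-mark of the other.

\begin{lemma}[Direction of the chords]
\label{lem:angle}
The vector $v$ is a label of the line through any $v$-chord.
\end{lemma}

\begin{proof}
Call $\ip{z-O}{v}$ the \emph{height} of a point $z$. Put $p=[\tau c]$ and
\[
\eta=2\tau c-2[\tau c],\qquad \eta'=2\tau c'-2[\tau c'],\qquad\text{so that }|\eta|,|\eta'|<1.
\]
Along a side travelled in direction $w$, the height gained from the start of the side to its $l$-th $v$-mark is
\[
\begin{cases}
l-\half & \text{on the first half, where } l\leq p,\\[2pt]
2\tau c-(2p-l+\half)=l-\half+\eta & \text{on the second half, where } l>p.
\end{cases}
\]
The gain over the whole side is $2p+\eta$. The same formulas hold for $w'$, with $c'$ and $\eta'$. Hence the $k$-th $v$-mark of a path has height $k-\half$ plus an error. On the four successive half-sides of the two paths, the errors are
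\[
0,\ \eta,\ \eta,\ \eta+\eta'\qquad\text{and}\qquad 0,\ \eta',\ \eta',\ \eta+\eta'.
\]

If both ends of a chord lie on the half-sides at $O$, or both on the half-sides at $-O$, then they have equal heights and the chord is perpendicular to $v$.

Any other chord has length at least $\tau\sin(\pi/n)$. Indeed, either its ends are on opposite sides of $R$, or they are on two sides that meet at $O$ or $-O$ and one end is farther than $\tau$ from that corner. The angles of $R$ have sine at least $\sin(\pi/n)$, so in both cases one end is at distance at least $\tau\sin(\pi/n)$ from the line supporting the side of the other end. The heights of the two ends differ by at most $|\eta|+|\eta'|<2$. Using $\sin x\geq 2x/\pi$ on $[0,\pi/2]$, we find that the angle $\beta$ between the chord and the direction perpendicular to $v$ satisfies
\[
\sin\beta<\frac{2}{\tau\sin(\pi/n)}\leq\frac{n}{\tau}\leq\frac1n\leq\sin\frac{\pi}{2n}.\qedhere
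\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tileable}]
Let $L$ be the set of lines through the $v_i$-chords for $0\leq i<n$, labelled by Lemma~\ref{lem:angle}. A chord joins interior points of two different sides of $R$, so its line meets the boundary of $R$ only at its two ends. Different chords give different lines, because they have different ends or non-collinear labels. The map $z\mapsto-z$ sends the $k$-th $v$-chord to the $(N+1-k)$-th. It therefore preserves $L$, and since $N$ is even it fixes no line of $L$. So no line contains $0$, and Lemma~\ref{lem:dual} gives a patch $P=-P$ with convex union $Z$.

Travel along a side of $R$ in direction $w$. The map $f$ changes only at the marks. By (\ref{eq:pair}), a mark $z$ with letter $a$ is a $v_i$-mark for exactly two indices $i$. It is thus a simple crossing, and we may take its two labels to be $we^{\pm\imag a\pi/2n}$. The normals close to these labels make angles less than $(a+1)\pi/2n<\pi/2$ with $w$, so both signs $\epsilon_\ell$ change from $-1$ to $1$ as we pass $z$. Hence $f$ advances by $2c_aw$, from one end to the other of the axis of the tile $Z(z)\in P$, which is a translate of $r(a,w)$.

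The marks spell $u_\tau$, so over the whole side these axes form a straight segment with vector $\lambda w$. The four sides give a rhombus that is a translate of $\phi(t)$, and it is $\phi(t)$ itself because $f$ is odd. Thus $P$ contains all the boundary tiles of $\phi(t)$. Since $Z$ is convex, $P$ covers $\phi(t)$. The boundary of $\phi(t)$ cuts each boundary tile along its axis and meets the interior of no other tile of $P$. So the tiles of $P$ that meet the interior of $\phi(t)$ form a metatile $\sigma(t)$, and $\sigma(t)=-\sigma(t)$.

Do this for one centred tile of each shape, and extend $\sigma$ by (\ref{eq:equivariant}). No tile is a square, so the only maps $z\mapsto\xi z+b$ with $\xi\in U$ that preserve a centred tile are $z\mapsto\pm z$. The extension is therefore consistent.
\end{proof}

\section{Planar Rosa: choice of the edgeword}
\label{sec:rosa}

It remains to choose $\tau$ so that Proposition~\ref{prop:planar} applies.

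\begin{lemma}[Contraction]
\label{lem:contraction}
Suppose that $|\tau c_a-[\tau c_a]|\leq\frac{1}{4n}$ for all $a\in A$. Then the expansion matrix $M$ of $u_\tau$ satisfies $\|\Pi Mx\|\leq\half\|\Pi x\|$ for all $x\in\R^n$.
\end{lemma}

\begin{proof}
By (\ref{eq:pair}), a path along the boundary tiles from $0$ to $\phi(v_k)$ takes each step $v\in U$ with $\ip{\rho v_k}{v}>0$ exactly $2[\tau\ip{\rho v_k}{v}]$ times, and takes no other step. Since $[-x]=-[x]$, this gives
\[
M_{ik}=2\bigl[\tau\ip{\rho v_k}{v_i}\bigr].
\]
This entry depends only on $i-k$ modulo $n$, so $(v_i)_{0\leq i<n}$ is a complex eigenvector of $M$. Its real and imaginary parts span $\slope$. Hence $M\slope\subset\slope$, that is, $\Pi M=\Pi M\Pi$.

Write $M=C+B$ with $C_{ik}=2\tau\ip{\rho v_k}{v_i}$. The columns of $C$ lie in $\slope$, so $\Pi C=0$ and $\Pi M=\Pi B\Pi$. The entries of the $n\times n$ matrix $B$ have absolute value at most $\frac{1}{2n}$, so its operator norm is at most $\half$.
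\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Dirichlet's theorem \cite[Chapter XI]{HW} states that for real numbers $x_1,\dots,x_m$ and an integer $Q\geq1$, there is an integer $q$ with $1\leq q\leq Q^m$ such that every $qx_l$ is within $1/Q$ of an integer. Take any integer $K\geq n^2$, apply this to the numbers $Kc_a$ with $Q=4n$, and put $\tau=qK$.

Every $\tau c_a$ is within $\frac{1}{4n}$ of an integer, so $\tau$ is not a time. By Proposition~\ref{prop:tileable} there is a substitution $\sigma$ with edgeword $u_\tau=u_{(j)}$. Lemma~\ref{lem:contraction} and Proposition~\ref{prop:planar} give the first assertion. The word $u_\tau$ begins with $1$, and it contains every letter because $\tau c_a\geq n^2\sin(\pi/n)>1$. So Proposition~\ref{prop:star} gives primitivity and the second assertion. Finally, $j$ tends to infinity with $K$.
\end{proof}

\paragraph{Other choices of $j$.}
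The construction in \cite{KL23} allows any $j$ for which $u_{(j)}$ contains every letter, the metatiles can be filled, and the eigenvalues of $M$ on $\slope^\bot$ have modulus less than $1$. A circulant matrix is normal, so the last condition is the hypothesis of Proposition~\ref{prop:planar}. Section~\ref{sec:planar} therefore gives the conclusions of Theorem~\ref{th:main} for each such $j$, including the smallest, and for every filling that satisfies (\ref{eq:equivariant}).

\paragraph{Explicit bounds.}
Since $j=\sum_a[\tau c_a]\leq\frac{n-1}{2}(\tau+\half)$, Proposition~\ref{prop:tileable} shows that the metatiles of $u_{(j)}$ can be filled for every $j\geq n^3/2$. Taking $K=n^2$ above shows that Theorem~\ref{th:main} holds for some $j\leq\half n^3(4n)^{(n-1)/2}$.

\appendix
\section*{Appendix}

The following lemma shows that the order of the letters in Definition~\ref{def:word} is unambiguous.

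\begin{lemma}[Distinct times]
\label{lem:ties}
If $a,b\in A$ and $c_a/c_b$ is rational, then $a=b$. In particular, different letters have no common time.
\end{lemma}

\begin{proof}
We have $4c_a^2=(1-\zeta)(1-\zeta^{-1})$, where $\zeta=e^{\imag\pi(n-a)/n}$ is an $n$-th root of unity of some order $d\geq3$. The Galois conjugates of this number are positive, and their geometric mean is $g_a^2$, where $g_a=\Phi_d(1)^{1/\deg\Phi_d}$ and $\Phi_d$ is the cyclotomic polynomial. Recall that $\Phi_d(1)$ is $1$ or a prime, and that $\deg\Phi_d\geq2$. If $c_a=\mu c_b$ with $\mu$ rational, then $\mu=g_a/g_b$. The exponent of each prime in $\mu$ is then an integer in $[-\half,\half]$. So $\mu=1$ and $a=b$.
\end{proof}

\end{document}
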